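\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathsf E}
\def\P{\mathsf P}
\def\cU{\mathcal U}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\eps{\varepsilon}
\def\d{\mathrm d}
\def\e{\mathrm e}

\title[A change of variable formula for convex, time-monotone functions]{A change of variable formula for convex, time-monotone functions of multi-dimensional semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U:\R_+\times\R^d\to\R$ be convex in space and monotonic and right-continuous in time, and let $X$ be any semimartingale in $\R^d$. We prove that $U(t,X_t)-\int_0^t\nabla U(s,X_{s-})\cdot\d X_s$ has finite $p$-variation for every $p>1$. No smoothness of $U$, ellipticity of $X$ or information on a free boundary is required. The formula applies to value functions of optimal stopping problems for degenerate diffusions and to boundaries of convex stopping sets. It rests on an approximation theorem: in any dimension, a convex function that decreases in time lies within $\delta$ of a difference of two convex functions that increase in time and have size $O(\delta^{-\eps})$.
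\end{abstract}

\maketitle

\section{Introduction}

We study the process $U(t,X_t)$ when $X$ is an arbitrary semimartingale in $\R^d$ and all we know about $U$ is that it is convex in space and monotonic in time. This is the kind of information that optimal stopping theory supplies easily. In the Black--Scholes model, the price of an American option with convex payoff is convex in the asset prices and decreases as maturity approaches. For a large class of diffusions the same is true after adding an explicit quadratic function.

Cai and De Angelis \cite{CD} single out two obstacles to the use of It\^o calculus in multi-dimensional stopping problems:
\begin{itemize}
\item[(i)] second order derivatives of the value function can seldom be controlled near the stopping boundary;
\item[(ii)] the boundary, evaluated along the process, can seldom be shown to be a semimartingale.
\end{itemize}
They recover It\^o's formula when $U$ is $C^1$, is $C^{1,2}$ on either side of a monotonic surface, and the second order part of the generator of $X$ applied to $U$ is locally bounded. The last condition ties $X$ to $U$, because it is checked through the equation that $U$ solves. It is generally unavailable if the volatility of $X$ differs from the one used to compute $U$, or if the function of interest is the boundary itself.

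We use convexity and monotonicity in place of all these conditions, and prove that
\begin{equation}\label{eq:ito}
U(t,X_t)=U(0,X_0)+\int_0^t\nabla U(s,X_{s-})\cdot\d X_s+A_t ,
\end{equation}
where $A$ has finite $p$-variation for \emph{every} $p>1$. The difficulty is one of signs. If $U$ increases in time, all the terms of It\^o's formula that make up $A$ are non-negative, and it suffices to take expectations. If $U$ decreases in time, as it does in optimal stopping, the time derivative and the Hessian pull in opposite directions, and expectations control only the net effect.

Let us place the result in the literature. Convex functions that do not depend on time preserve semimartingales by a theorem of Meyer \cite{Meyer}. The martingale part was identified by Bouleau \cite{Bouleau} (see also \cite{Grinberg}), and its stability was studied by Carlen and Protter \cite{CP}. Time-dependent formulae with a finite variation term need more: Sobolev regularity and ellipticity in Krylov \cite{Krylov}, piecewise smoothness and a semimartingale boundary in Peskir \cite{Peskir}, or the conditions of \cite{CD}. Other formulae allow rougher functions and give less information on $A$. This is the case for Russo and Vallois \cite{RV} and Gozzi and Russo \cite{GR}, who assume a continuous gradient, and for F\"ollmer and Protter \cite{FP}, who work with Brownian motion.

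The closest work is that of Lowther. For $d=1$ he proves \eqref{eq:ito} for a class of functions containing ours, with $A$ of zero continuous quadratic variation \cite[Thm.~1.4]{Low}. His argument uses one-dimensional integration by parts. In \cite{Low1} he asks whether $A$ has finite variation when $U$ is convex and decreasing. He shows that this amounts to writing $U$ as a difference of convex functions that increase in time, and in \cite{Low2} he gives numerical evidence against it. We prove that such a decomposition always exists up to an error $\delta$, at a cost that grows more slowly than any power of $1/\delta$. This takes the regularity of $A$ from the quadratic level to every exponent above one, and does so in all dimensions. We have not found the conclusion in the literature even for $d=1$.

The approximation theorem is proved by induction on both dimension and scale. Heuristically, a martingale either spreads in all directions of a small convex cell adapted to $U$, or stays near a hyperplane. The first case is controlled by an estimate of Aleksandrov--Krylov type \cite{Kry76,Tso}, and the second by the theorem in dimension $d-1$. This strategy is borrowed from the broad--narrow method of Bourgain and Guth \cite{BG} in Fourier analysis. We carry it out deterministically, by constructing convex functions.

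Section \ref{sec:main} contains the statements and Section \ref{sec:appl} their applications in optimal stopping. The approximation theorem is proved in Section \ref{sec:approx} and the change of variable formula in Section \ref{sec:stoch}. Two lemmas on convex functions are collected in the Appendix.

\section{Setting and main results}\label{sec:main}

We work on a filtered probability space satisfying the usual conditions, and use the standard facts on semimartingales in \cite{Protter}. The continuous martingale part of $X$ is denoted by $X^c$. We write $B_r$ for the open ball of radius $r$ centred at the origin, and $B=B_1$. A \emph{tangent plane} of a convex function at a point is an affine minorant that agrees with it there. For a path $Z$ and $p\ge1$ we set
\[
\|Z\|_{p,T}=\sup\Big\{\Big(\sum_k|Z_{t_{k+1}}-Z_{t_k}|^p\Big)^{1/p}:0\le t_0<\dots<t_n\le T\Big\}.
\]

Let $\cU$ be the set of functions $U:\R_+\times\R^d\to\R$ that are convex in $x$, right-continuous in $t$, and either non-increasing in $t$ or non-decreasing in $t$. Let $U'(t,x;z)$ be the one-sided spatial derivative in direction $z$ and $\varsigma$ the uniform probability on the unit sphere. We define
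\[
\nabla U(t,x)=d\int U'(t,x;z)\,z\,\varsigma(\d z).
\]
This is the Steiner point of the subdifferential. It is the usual gradient wherever that exists, and it is linear in $U$.

We denote by $A^U$ the process $A$ defined by \eqref{eq:ito}. For smooth $F$, It\^o's formula reads
\begin{equation}\label{eq:classical}
A^F_t=\int_0^tF_t(s,X_{s-})\d s+\frac12\sum_{i,j}\int_0^tF_{x_ix_j}(s,X_{s-})\,\d\langle X^{c,i},X^{c,j}\rangle_s+\sum_{s\le t}J^F_s,
\end{equation}
where $J^F_s=F(s,X_s)-F(s,X_{s-})-\nabla F(s,X_{s-})\cdot\Delta X_s$.

\begin{theorem}\label{thm:main}
Let $U\in\cU$ and let $X$ be any semimartingale in $\R^d$. Then \eqref{eq:ito} holds with a c\`adl\`ag adapted process $A=A^U$ such that, $\P$-a.s.,
\[
\|A\|_{p,T}<\infty\qquad\text{for all $p>1$ and $T>0$.}
\]
If $U$ is continuous, there are smooth mollifications $U^n\in\cU$, not depending on $X$, such that $U^n\to U$ locally uniformly, $\nabla U^n\to\nabla U$ pointwise, and $\|A^{U^n}-A\|_{p,T}\to0$ in probability for all $p>1$ and $T>0$.
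\end{theorem}

By linearity, the theorem extends to differences of functions in $\cU$. It comes with estimates that are uniform in the function and in the process.

\begin{theorem}\label{thm:quant}
Let $X$ be a semimartingale with $|X|\le R$, whose canonical decomposition $X=X_0+M+V$ satisfies $\E\big([M]_T+\|V\|_{1,T}\big)\le K$. Let $U,\tilde U\in\cU$ be $1$-Lipschitz in $x$, with $|U(\cdot,0)|\le1$ and $|\tilde U(\cdot,0)|\le1$. Then, for $p>1$ and $\eps\in(0,1)$,
\begin{gather}
\E\|A^U\|_{p,T}\le C(d,p,R,K),\label{eq:q1}\\
\E\Big[\Big(\int_0^T(\nabla U-\nabla\tilde U)(s,X_{s-})\cdot\d X^c_s\Big)^2\Big]\le C(d,\eps,R,K)\,\sup|U-\tilde U|^{1-\eps}.\label{eq:q2}
\end{gather}
\end{theorem}

Both theorems follow from a deterministic one.

\begin{theorem}\label{thm:approx}
Let $I$ be an interval and let $U:I\times B\to[-1,1]$ be convex and $1$-Lipschitz in $x$ and non-increasing in $t$. For all $\delta\in(0,1]$ there are $F^+,F^-:I\times B\to\R$, convex in $x$ and \emph{non-decreasing} in $t$, such that for every $\eps>0$
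\[
|U-(F^+-F^-)|\le\delta\qquad\text{and}\qquad|F^\pm|\le C(d,\eps)\,\delta^{-\eps}.
\]
\end{theorem}

\begin{remark}[The exponents]
We make no claim about the endpoint $p=1$, which for $d=1$ is the question in \cite{Low1}. The exponent in \eqref{eq:q2} cannot exceed one. Indeed, take $d=1$, $U=|x|$, $\tilde U=\max(|x|,\eta)$ and a Brownian motion stopped on leaving $(-1,1)$. The left-hand side is then of order $\eta$.
\end{remark}

\begin{remark}[The role of monotonicity]
In \cite{Low} it is enough that the variation of $U$ in time be locally integrable in $x$. That would not do here, even for convex $U$. Take $U(t,x)=\max(|x|,c(t))$ and $X\equiv0$, where $c$ is continuous and consists of successive tents of heights $c_n$. The integrated variation is a multiple of $\sum c_n^{d+1}$, while $A=c-c(0)$. Thus $A$ can have infinite $p$-variation for every $p<d+1$.
\end{remark}

\section{Applications in optimal stopping}\label{sec:appl}

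We first show that value functions are covered by Theorem \ref{thm:main}. We then turn to stopping boundaries and to the calculus that the theorem provides.

\subsection{Value functions of general stopping problems}
Let $Y^{t,x}$ solve
\[
\d Y_s=\alpha(s,Y_s)\d s+\sigma(s,Y_s)\d W_s,\qquad Y_t=x,
\]
where $W$ is a Brownian motion. We assume that $\alpha$ and $\sigma$ are continuous on $[0,T]\times\R^d$, with bounded first and second spatial derivatives. The matrix $\sigma$ may have any rank. Let $r\ge0$, and let $G$ be Lipschitz with $G+K|x|^2$ convex for some $K$. This includes put, call, basket and maximum payoffs. Set
\[
U(t,x)=\sup_{t\le\tau\le T}\E\big[\e^{-r(\tau-t)}G(Y^{t,x}_\tau)\big],
\]
and $U(t,\cdot)=G$ for $t>T$.

\begin{proposition}
The function $U$ is a difference of two continuous functions in $\cU$. Hence Theorem \ref{thm:main} holds for $U$ and every semimartingale $X$.
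\end{proposition}

\begin{proof}
The standard estimates for stochastic flows give
\[
\E\sup_s|Y^{t,x+h}_s-Y^{t,x}_s|^2+\E\sup_s|Y^{t,x+h}_s+Y^{t,x-h}_s-2Y^{t,x}_s|\le C|h|^2 .
\]
Using the same stopping time for the three starting points, we find that $U$ is Lipschitz in $x$ and that $U+C|x|^2$ is convex in $x$.

Moreover, $U$ is continuous and $U(t,x)\ge\e^{-r(s-t)}\E\, U(s,Y^{t,x}_s)$ for $t<s\le T$ \cite[Ch.~3]{Krylov}. By semiconvexity,
\[
\E\, U(s,Y^{t,x}_s)\ge U(s,x)-C|\E Y^{t,x}_s-x|-C\,\E|Y^{t,x}_s-x|^2 .
\]
It follows that $U(s,x)-U(t,x)\le C(1+|x|^2)(s-t)$. Therefore both $\Theta=C|x|^2+C(T-t)^+(1+|x|^2)$ and $U+\Theta$ belong to $\cU$.
\end{proof}

We have used neither smooth fit nor any property of the stopping set. While $(t,X_t)$ stays in an open set where $U$ is $C^{1,2}$, the increments of $A$ are given by \eqref{eq:classical}. Theorem \ref{thm:main} controls the total, including whatever accumulates near the boundary.

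When $X=Y$, the Doob--Meyer decomposition already shows that $U(t,X_t)$ is a semimartingale. The theorem is needed when $X$ is a different process, for instance a controlled one, or the true asset price in a misspecified model. In the latter case, with $r=0$, the process $-A$ is the tracking error of the delta hedge, studied under smoothness assumptions in \cite{EJS}.

Estimate \eqref{eq:q2} also has a hedging interpretation. Suppose that a price in $\cU$ is approximated within $\eta$ by another function in $\cU$. For a continuous martingale $X$ as in Theorem \ref{thm:quant}, the gains of the two delta hedges then differ by $O(\eta^{1/2-\eps})$ in $L^2$, whatever the volatility of $X$. See \cite{HS} for related results in one-dimensional diffusion models.

\subsection{Convex stopping sets}
Suppose that a closed set $\cD\subset\R_+\times\R^d$ has non-empty convex sections $\cD_t$ that increase with $t$. Then $\operatorname{dist}(x,\cD_t)$ belongs to $\cU$, right-continuity being a consequence of closedness. If $\cD=\{x_1\le b(t,x_2,\dots,x_d)\}$ with $b$ real-valued, then $-b\in\cU$ as well. Hence
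\[
\operatorname{dist}(X_t,\cD_t)\qquad\text{and}\qquad b(t,X^2_t,\dots,X^d_t)
\]
are sums of a stochastic integral and a process of finite $p$-variation for all $p>1$. This addresses obstacle (ii), and it is informative even when $X$ is the underlying diffusion.

As an example, take the American put on an index in a multi-dimensional Black--Scholes model with any covariance matrix. The value $U$ is convex and non-increasing in time. So the exercise sets $\cD_t=\{x\in[0,\infty)^d:U(t,x)\le K-\sum_ix_i\}$, where $K$ is the strike, have all the properties above.

\subsection{Integration against the drift}
Let $X$ be continuous and let $U$ be a difference of continuous functions in $\cU$. Young's theorem \cite{Young} states that $\int H\,\d A$ exists as a Riemann--Stieltjes integral when $H$ and $A$ are continuous, of finite $q$- and $p$-variation, and $1/p+1/q>1$. The integral is continuous in these norms.

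Since $p$ may be taken arbitrarily close to one, $\int H\,\d A$ exists pathwise for every continuous $H$ of finite $q$-variation for \emph{some} $q<\infty$. This includes continuous semimartingales and H\"older continuous processes of any positive order, adapted or not.

Identities of It\^o calculus can then be passed from $U^n$ to $U$. For a continuous semimartingale $H$, such as a discount factor or a likelihood ratio, we obtain
\[
\d\big(H_tU(t,X_t)\big)=U(t,X_t)\,\d H_t+H_t\nabla U(t,X_t)\cdot\d X_t+H_t\,\d A_t+\nabla U(t,X_t)\cdot\d\langle X,H\rangle_t .
\]
The third term converges by Young's theorem and the others by dominated convergence.

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

In this section and in the Appendix, $c$, $C$ and their numbered versions are positive constants depending only on $d$.

\subsection{Reduction to a recursive inequality}
A \emph{chain} is a finite sequence $f_0\ge\dots\ge f_n$ of convex functions on $B$. It is \emph{normalised} if each $f_k$ is $1$-Lipschitz and $|f_k|\le1$. A \emph{$\delta$-corrector} of the chain is a sequence of convex functions $g_0\le\dots\le g_n\le0$ on $B$ such that
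\begin{equation}\label{eq:corr}
f_i+g_i\le f_k+g_k+\delta\qquad\text{for all }i\le k.
\end{equation}

We extend a normalised chain to $\R^d$ by $f_k(x)=\inf_{z\in B}(f_k(z)+|x-z|)$. This preserves convexity, the Lipschitz constant and the ordering. If $f_i-f_k$ equals $D>0$ at a point of $B$, then it is at least $D/2$ within distance $D/4$ of that point. Hence
\begin{equation}\label{eq:L1}
\int_{B_2}(f_i-f_k)\,\d x\ge cD^{d+1}.
\end{equation}
It follows that the \emph{constant} functions
\begin{equation}\label{eq:crude}
g_k=-C\delta^{-d}\int_{B_2}(f_k-f_n)\,\d x
\end{equation}
form a $\delta$-corrector, bounded by $C\delta^{-d}$.

The pointwise supremum of all $\delta$-correctors is again a $\delta$-corrector, which we call \emph{maximal}. Let $S_d(\delta)$ be the smallest number $S\ge1$ that bounds the absolute value of the maximal $\delta$-corrector of every normalised chain. It is non-increasing in $\delta$, and $S_d(\delta)\le C\delta^{-d}$ for $\delta\le1$. In dimension zero we can take $g_k=f_n-f_k$, so $S_0\le2$.

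\begin{proposition}\label{prop:rec}
Let $d\ge1$ and $0<\delta\le\theta\le\theta_0$, with $\theta_0$ as in Lemma \ref{lem:soft}. Put $\lambda=\log(1/\theta)$ and $L=\lambda\theta/\delta$. Then
\[
S_d(\delta)\le C\lambda\,S_{d-1}(c/L)\,S_d(c\theta)+CL^{5(d+2)}.
\]
\end{proposition}

Let us first deduce Theorem \ref{thm:approx}. Set
\[
\alpha_d=\limsup_{\delta\downarrow0}\frac{\log S_d(\delta)}{\log(1/\delta)}\in[0,d].
\]
We have $\alpha_0=0$. Suppose that $\alpha_{d-1}=0$, and take $\theta=\delta^{1-\eta}$ with $\eta\in(0,1)$. The proposition gives
\[
\alpha_d\le\max\{(1-\eta)\alpha_d,\ 5(d+2)\eta\}.
\]
Since $\alpha_d$ is finite and $\eta$ is arbitrary, $\alpha_d=0$. Thus $S_d(\delta)\le C(d,\eps)\delta^{-\eps}$ for all $d$ and all $\eps>0$.

Now let $U$ be as in the theorem, extended to $\R^d$ as above. The function $t\mapsto\int_{B_2}U(t,x)\d x$ is bounded and monotonic. By \eqref{eq:L1} we can therefore split $I$ into consecutive intervals $I_0,\dots,I_n$, some possibly single points, on each of which $U(\cdot,x)$ varies by at most $\delta/2$ for all $x\in B$. Choose $t_k\in I_k$, put $f_k=U(t_k,\cdot)$, and let $(g_k)$ be the maximal $(\delta/2)$-corrector. For $t\in I_k$ set
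\[
F^-(t,\cdot)=g_k,\qquad F^+(t,\cdot)=\max_{i\le k}(f_i+g_i).
\]
By \eqref{eq:corr}, $0\le F^+-F^--f_k\le\delta/2$ on $I_k\times B$. This proves the theorem.

\subsection{Proof of Proposition \ref{prop:rec}}
Fix a normalised chain. We will bound its maximal $\delta$-corrector from below by a combination of two increasing sequences of convex functions, $(h_k)$ and $(\Phi_k)$. The first comes from Lemma \ref{lem:abp} and the second from a corrector at the coarser height $\theta$. Note that $L\ge\theta/\delta\ge1$.

\medskip
\emph{Step 1: regularisation and cells.}
Extend the chain to $\R^d$ and replace $f_k$ by $\max(f_k,2|x|-3)$. This changes nothing on $B$, and now $f_k$ belongs to the class $\cF$ of the Appendix.

A corrector of a longer chain restricts to a corrector of the original one. By inserting convex combinations, we may thus assume that
\begin{equation}\label{eq:fine}
0\le f_k-f_{k+1}\le\min(\delta,b\theta)\quad\text{on }\R^d.
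\end{equation}
Here $b\in(0,1/16]$ depends only on $d,\delta,\theta$ and is fixed in Step 3.

Let $\varphi_k=\varphi_{f_k}$ be the regularisation \eqref{eq:soft} at height $\theta$. To each index $i$ and point $x_0\in B$ we attach a \emph{cell}, as follows. Let $Q$ be the matrix given by Lemma \ref{lem:soft} for $f_i$ and $x_0$, and let $\ell_0$ be the tangent plane of $\varphi_i$ at $x_0$. We use coordinates $x=x_0+Qv$, and for $k\ge i$ we put
\[
\psi_k(v)=\theta^{-1}(\varphi_k-\ell_0)(x),\qquad\beta_k=-\psi_k(0).
\]
Then $\beta_i=0$, and $0\le\beta_{k+1}-\beta_k\le b$ by \eqref{eq:fine}.

Let $l$ be the first index with $\beta_l\ge1/16$, and put $l=n$ if there is none. Thus $\beta_k\le1/8$ for $i\le k\le l$. By Lemma \ref{lem:soft}(b) there is $R=R(d)$ such that $x_0+Q\overline B_2\subset B_R$ for all cells. We are free to rotate the coordinates $v$.

\medskip
\emph{Step 2: a corrector inside a cell.}
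For $i\le k\le l$ let $\hat f_k(v)=(f_k-\ell_0)(x)$. By Lemma \ref{lem:soft}(a),(c),(d), we have $|\hat f_k|\le C\lambda\theta$ on $B_2$. Convexity then shows that $(\hat f_k/H)$ is a normalised chain on $B$, where $H=C_1\lambda\theta=C_1L\delta$ and $C_1\ge1$.

Write $v=(v',v_d)$. The chain $\hat f_k(v',0)$ in dimension $d-1$ has a $(\delta/2)$-corrector $u'_k(v')$ bounded by
\[
P=H\,S_{d-1}\big(\delta/(2H)\big).
\]
Since $\hat f_k$ is $H$-Lipschitz, $(u'_k)$ satisfies \eqref{eq:corr} for $(\hat f_k)$ on the slab $|v_d|\le\delta/(4H)$.

By \eqref{eq:crude}, $(\hat f_k)$ also has a $\delta$-corrector made of constants $u''_k$, bounded by $CH(H/\delta)^d$. Take $\Lambda=C_2\delta L^{d+2}$, with $C_2\ge1$ so large that $u''_k+\Lambda|v_d|\ge0$ outside the slab. Define
\[
u_k(v)=\max\{u'_k(v'),\ u''_k+\Lambda|v_d|\}.
\]
Outside the slab the maximum equals its second entry. Inside the slab both entries satisfy \eqref{eq:corr}. So $(u_k)_{i\le k\le l}$ is an increasing sequence of convex functions that satisfies \eqref{eq:corr} for $(\hat f_k)$ on all of $B$, and
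\begin{equation}\label{eq:u}
-P\le u_k(v)\le\Lambda|v_d|.
\end{equation}

\medskip
\emph{Step 3: the functions $h_k$.}
Put
\[
\rho=\frac{\delta}{4\Lambda}=\frac{1}{4C_2L^{d+2}},\qquad b=c_0\rho^4,
\]
with $c_0$ small. In a given cell, let $j$ be the first index with $\beta_j\ge b$, if there is one. Then $i<j\le l$ and $\beta_j\le2b$. Since $\rho\le(\delta/\theta)^{d+1}$, Lemma \ref{lem:soft}(e) shows that, for $c_0$ small,
\begin{equation}\label{eq:active}
f_i(x_0)-f_k(x_0)\ge\delta\quad\Longrightarrow\quad j\text{ exists and }j\le k .
\end{equation}

We claim that there are convex functions $-C\le h_0\le\dots\le h_n=0$ on $B_R$ such that, in every cell for which $j$ exists,
\begin{equation}\label{eq:h}
\max_{|v|\le2\rho}\frac{h_j(x_0+Qv)+h_j(x_0-Qv)}2-h_i(x_0)\ge\kappa:=c\,\theta\rho^4 .
\end{equation}

Let $^*$ denote the convex conjugate. Each $\nabla\varphi_k$ is continuous and injective, so we can define measures
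\[
\nu_k(E)=\int_{\nabla\varphi_k(E)}(\varphi_{k+1}^*-\varphi_k^*)\,\d y,\qquad 0\le k<n .
\]
Since $0\le\varphi_0-\varphi_n\le4$, the functions $\varphi^*_k$ have a common domain, contained in $\overline B_2$. On it, $0\le\varphi_n^*-\varphi_0^*\le4$. Hence $\sum_k\nu_k(\R^d)\le C$.

Consider a cell for which $j$ exists. By Lemma \ref{lem:soft}(c),(d) and the smallness of $c_0$, we have $\psi_k\ge c\rho^2$ on $\{|v|=\rho/2\}$ for $i\le k\le j$. Also $\psi_k(0)\le0$.

Let $|\zeta|\le c'\sqrt b$, with $c'=c'(d)$ small. Then $\psi_k(v)-\zeta\cdot v$ attains its minimum in $B_{\rho/2}$, so $\zeta\in\nabla\psi_k(B_{\rho/2})$ for $i\le k\le j$. Moreover,
\[
\psi_j^*(\zeta)\ge\beta_j\ge b,\qquad\psi_i^*(\zeta)\le C|\zeta|^2\le b/2,
\]
the second bound by Lemma \ref{lem:soft}(c).

The slope $\zeta$ corresponds to $y=\nabla\ell_0+\theta (Q^{\top})^{-1}\zeta$, and $\varphi_k^*(y)-\theta\psi_k^*(\zeta)$ does not depend on $k$. Telescoping in $k$ and integrating over these slopes, we get
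\begin{equation}\label{eq:mass}
\sum_{k=i}^{j-1}\nu_k(x_0+QB_{\rho/2})\ge c\,\frac{\theta^{d+1}\,b^{1+d/2}}{|\det Q|}.
\end{equation}

Partition $B_R$ into finitely many Borel sets of diameter at most $c\theta\rho$. Replace each $\nu_k$ by the measure on $B_R$ that puts the mass of each set at one of its points. By Lemma \ref{lem:soft}(b), the new measures satisfy \eqref{eq:mass} with $B_\rho$ in place of $B_{\rho/2}$, in every cell for which $j$ exists.

Apply Lemma \ref{lem:abp} to these measures, and use its local estimate with the matrix $\rho Q$. The left-hand side of \eqref{eq:h}, raised to the power $d+1$, is at least
\[
c\,\theta^{d+1}\rho^d\,b^{1+d/2}\ge c\,\theta^{d+1}\rho^{4(d+1)}.
\]
This proves the claim.

\medskip
\emph{Step 4: the functions $\Phi_k$.}
By Lemma \ref{lem:soft}(c),(d) there is $c_1$ with the following two properties, in every cell. First, $\psi_i\ge c_1$ on $\{|v|=1/2\}$. Second, $\psi_i-\psi_l\ge2c_1$ on $B_2$ whenever $\beta_l\ge1/16$.

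The chain $(\varphi_k/2)$ is normalised on $B$. So $(\varphi_k)$ has a $(c_1\theta/2)$-corrector $(\gamma_k)$ bounded by $2S_d(c_1\theta/4)$. Define on $B$
\[
\Phi_k=\gamma_k+\max_{k'\le k}(\varphi_{k'}+\gamma_{k'}).
\]
These functions are convex, increase with $k$, and satisfy $|\Phi_k|\le CS_d(c\theta)$.

In a given cell, let $\ell_1$ be the sum of $\ell_0$ and a tangent plane of $2\gamma_i$ at $x_0$. The corrector inequality gives $\Phi_i\le\varphi_i+2\gamma_i+c_1\theta/2$, hence
\begin{equation}\label{eq:centre}
\ell_1(x_0)\ge\Phi_i(x_0)-c_1\theta/2 .
\end{equation}
For $k\ge i$ we have $\Phi_k\ge\gamma_k+\varphi_i+\gamma_i$. Therefore, on $B$,
\[
\Phi_k-\ell_1\ge\theta\psi_i+(\gamma_k-\gamma_i),\qquad
\gamma_k-\gamma_i\ge\max\{0,\ \theta(\psi_i-\psi_k)-c_1\theta/2\}.
\]
At points $x\in B$ with $|v|\le1/2$, and for $i\le k\le l$, it follows that $\Phi_k\ge\ell_1$, and that
\begin{equation}\label{eq:gap}
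\Phi_k\ge\ell_1+c_1\theta\qquad\text{if $|v|=1/2$, or if $k=l$ and $\beta_l\ge1/16$.}
\end{equation}

\medskip
\emph{Step 5: comparison.}
Set
\[
a_1=\frac{2(P+5\delta)}{c_1\theta},\qquad a_2=\frac{2\Lambda+6\delta}{\kappa},\qquad\Psi_k=a_1\Phi_k+a_2h_k-a_3,
\]
where $a_3=a_1(\sup_{k,x}|\Phi_k(x)|+c_1\theta)$. The functions $\Psi_k$ are convex, increase with $k$, and satisfy $\Psi_k\le-a_1c_1\theta$. We have
\[
a_1\le C\lambda S_{d-1}(c/L),\qquad a_2\le CL^{5(d+2)}.
\]
So $|\Psi_k|$ is bounded by the right-hand side of the proposition. It remains to prove that the maximal $\delta$-corrector $(g_k)$ of $(f_k)$ satisfies $g_k\ge\Psi_k$.

Suppose instead that $\mu=\sup_{k,x}(\Psi_k-g_k)(x)>0$. This number is finite by \eqref{eq:crude}. In Step 6 we show that, in every cell for which $j$ exists,
\begin{equation}\label{eq:key}
g_j(x_0)\ge\Psi_i(x_0)-\mu+3\delta .
\end{equation}

Assuming this, let $i<k$ and $x_0\in B$ be such that $f_i(x_0)-f_k(x_0)\ge\delta$. Let $k_0\le k$ be the first index with this property. By \eqref{eq:fine} we have $f_{k_0}(x_0)\ge f_i(x_0)-2\delta$, and by \eqref{eq:active} we have $j\le k_0$. Hence, at $x_0$,
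\begin{equation}\label{eq:improve}
f_k+g_k\ge f_{k_0}+g_{k_0}-\delta\ge f_i+g_j-3\delta\ge f_i+\Psi_i-\mu .
\end{equation}

Put $\eta=\min(\mu,\delta)$ and $\tilde g_k=\max(g_k,\Psi_k-\mu+\eta)$. This is an increasing sequence of non-positive convex functions. It satisfies \eqref{eq:corr} where $f_i-f_k<\delta$ because it is increasing, and elsewhere because of \eqref{eq:improve}. So it is a $\delta$-corrector. Maximality gives $\Psi_k-g_k\le\mu-\eta$ for all $k$, which contradicts the definition of $\mu$.

\medskip
\emph{Step 6: proof of \eqref{eq:key}.}
If $h_j(x_0)-h_i(x_0)\ge\kappa/2$, then at $x_0$
\[
g_j\ge\Psi_j-\mu\ge\Psi_i+a_2\kappa/2-\mu\ge\Psi_i-\mu+3\delta,
\]
as required.

Otherwise, let $\ell_2$ be a tangent plane of $h_j$ at $x_0$, and put $\bar h(v)=(h_j-\ell_2)(x)\ge0$. By \eqref{eq:h} there is $v_*$ with $|v_*|\le2\rho$ and $\bar h(v_*)\ge\kappa/2$. Since $\bar h(0)=0$, a subgradient $\zeta$ of $\bar h$ at $v_*$ satisfies $|\zeta|\ge\kappa/(4\rho)\ge\kappa$.

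Rotate the coordinates so that $\zeta$ points along the positive $v_d$-axis. Then $\bar h(v)\ge\kappa(v_d-2\rho)^+$, and so
\[
a_2\bar h(v)\ge2\Lambda(v_d-2\rho)^+\ge\Lambda v_d+\Lambda|v_d|-\delta .
\]
Take $(u_k)$ from Step 2 in these coordinates. By \eqref{eq:u}, for $j\le k\le l$ and $|v|<1$,
\begin{equation}\label{eq:wedge}
u_k(v)+\Lambda v_d+a_2\ell_2(x)\le a_2h_k(x)+\delta .
\end{equation}

For the same $k$ and $v$ define
\[
w_k(x)=u_k(v)+\Lambda v_d+a_2\ell_2(x)+a_1\big(\ell_1(x)+c_1\theta\big)-a_3-\mu-2\delta .
\]
The differences $w_k-u_k$ and $f_k-\hat f_k$ are affine and independent of $k$. So $(w_k)$ is an increasing sequence of convex functions satisfying \eqref{eq:corr} for $(f_k)$.

Let $E=\{x\in B:|v|\le1/2\}$. On $E$, \eqref{eq:wedge} gives
\[
w_k\le\Psi_k-\mu-\delta+a_1(\ell_1+c_1\theta-\Phi_k).
\]
Since $\Phi_k\ge\ell_1$ and $\Psi_k\le-a_1c_1\theta$, we get $w_k\le0$ on $E$. Since $\Psi_k-\mu\le g_k$, we also get from \eqref{eq:gap} that, on $E$,
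\begin{equation}\label{eq:edge}
w_k\le g_k-\delta\qquad\text{if $|v|=1/2$, or if $k=l$ and $\beta_l\ge1/16$.}
\end{equation}

Let $\tilde g_k=\max(g_k,w_k)$ on $E$ for $j\le k\le l$, and let $\tilde g_k=g_k$ in all other cases. We check that $(\tilde g_k)$ is a $\delta$-corrector. It is non-positive. By \eqref{eq:edge} and continuity, $\tilde g_k=g_k$ near the points of $B$ with $|v|=1/2$. So $\tilde g_k$ is locally convex, and hence convex.

Monotonicity and \eqref{eq:corr} are clear for a pair of indices $k\le k'$, except at points of $E$ when $j\le k\le l<k'$. In that case $l<n$, so $\beta_l\ge1/16$. Then \eqref{eq:edge} gives $w_k\le w_l\le g_l\le g_{k'}$, and
\[
f_k+w_k\le f_l+w_l+\delta\le f_l+g_l\le f_{k'}+g_{k'}+\delta .
\]

By maximality, $g_j(x_0)\ge w_j(x_0)$. Finally, using \eqref{eq:u}, \eqref{eq:centre} and $\ell_2(x_0)\ge h_i(x_0)$,
\[
w_j(x_0)\ge\Psi_i(x_0)-\mu-P-2\delta+a_1c_1\theta/2=\Psi_i(x_0)-\mu+3\delta .
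\]
This proves \eqref{eq:key}, and with it the proposition. \hfill$\square$

\section{Proof of Theorems \ref{thm:main} and \ref{thm:quant}}\label{sec:stoch}

Fix $T$, and write $\|\cdot\|_p$ for $\|\cdot\|_{p,T}$. Outside an event of arbitrarily small probability, any semimartingale agrees on $[0,T]$ with one as in Theorem \ref{thm:quant}. To see this, stop it strictly before it leaves a large ball, and then localise the canonical decomposition. Stochastic integrals agree on the event where the two processes do.

After rescaling space and $U$, we may therefore assume that
\[
|X|\le1/8,\qquad\E\big([M]_T+\|V\|_1\big)\le K,
\]
and that $U$ and $\tilde U$ are $1$-Lipschitz in $x$ and bounded by one on $[0,T+1]\times B_2$. Constants may now also depend on $K$, $p$ and $\eps$.

\subsection{Two elementary estimates}
Any path satisfies $\|Z\|_p\le\|Z\|_1^{1/p}(2\sup|Z|)^{1-1/p}$. By H\"older's inequality, if $\eps<(p-1)/4$, then for processes $Z_j$, $j\ge0$,
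\begin{equation}\label{eq:interp}
\E\|Z_j\|_1\le C2^{\eps j}\ \text{ and }\ \E\sup|Z_j|\le C2^{-j/4}\quad\Longrightarrow\quad\sum_j\E\|Z_j\|_p\le C .
\end{equation}

Next, let $Y=Y_0+N+\Gamma$ be the canonical decomposition of a semimartingale with $|Y|\le\eta$. Then
\[
[N]+[\Gamma]=Y^2-Y_0^2-2\int Y_-\,\d\Gamma-2\int(Y_-+\Delta\Gamma)\,\d N .
\]
Localisation and Doob's inequality give the following estimate, of the type used in \cite{BP}:
\begin{equation}\label{eq:energy}
\E[N]_T+\E\sup|\Gamma|^2\le C\big(\eta^2+\eta\,\E\|\Gamma\|_1\big).
\end{equation}

\subsection{Uniform estimates for smooth functions}
For a smooth function $F$ on $[0,T]\times\overline B_{3/4}$, let $N^F$ and $\Gamma^F$ be the martingale part and the predictable part of $F(t,X_t)$. Let $Z^F$ be the compensated sum of the $J^F_s$. All three are linear in $F$, and by \eqref{eq:classical}
\begin{equation}\label{eq:split}
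A^F=\Gamma^F-\int\nabla F(s,X_{s-})\cdot\d V_s+Z^F .
\end{equation}

Suppose that $F$ is convex in $x$ and non-decreasing in $t$, with $|F|+|\nabla F|\le S$. Then every term in \eqref{eq:classical} is non-decreasing. Taking expectations in \eqref{eq:ito}, we obtain
\begin{equation}\label{eq:incr}
\E\sum_{s\le T}J^F_s\le\E A_T^F\le CS,\qquad\E\|\Gamma^F\|_1\le CS .
\end{equation}

Let $f$ be smooth, convex in $x$, monotonic in $t$, and $1$-Lipschitz in $x$ and bounded by one on $[0,T]\times B$. Fix $\eps\in(0,1/2)$. For each $\delta\in(0,1]$ there are smooth functions $F^\pm$ on $[0,T]\times\overline B_{3/4}$, convex in $x$ and non-decreasing in $t$, with
\begin{equation}\label{eq:smoothapprox}
|f-F^++F^-|\le\delta,\qquad|F^\pm|+|\nabla F^\pm|\le C\delta^{-\eps}.
\end{equation}
If $f$ is non-decreasing, take $F^+=f$ and $F^-=0$. Otherwise, apply Theorem \ref{thm:approx} with $\delta/2$ and mollify; the gradient bound follows from convexity.

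\medskip
\emph{Step 1: the predictable part.}
Let $F_j$ be the difference $F^+-F^-$ for $\delta=2^{-j}$. Put $D_0=F_0$ and $D_j=F_j-F_{j-1}$. Then $|D_j|\le3\cdot2^{-j}$, and \eqref{eq:incr} and \eqref{eq:energy} give
\begin{equation}\label{eq:pieces}
\E\|\Gamma^{D_j}\|_1\le C2^{\eps j},\qquad\E[N^{D_j}]_T+\E\sup|\Gamma^{D_j}|^2\le C2^{-(1-\eps)j}.
\end{equation}
Since $f$ is smooth, $\E\|\Gamma^f\|_1<\infty$. So \eqref{eq:energy}, applied to $f-F_j$, shows that $N^f=\sum_jN^{D_j}$ and $\Gamma^f=\sum_j\Gamma^{D_j}$, with uniform convergence in $L^2$. Taking $\eps$ small and using \eqref{eq:interp}, we get
\begin{equation}\label{eq:Gamma}
\E\|\Gamma^f\|_p\le C .
\end{equation}

Let $\tilde f$ be a second such function, with $|f-\tilde f|\le2^{-k}$ for some $k\ge0$. Then
\[
N^f-N^{\tilde f}=N^{F_k-\tilde F_k}+\sum_{j>k}\big(N^{D_j}-N^{\tilde D_j}\big).
\]
The first term satisfies \eqref{eq:pieces} with $j=k$, by the same argument. Hence $\E[N^f-N^{\tilde f}]_T\le C2^{-(1-\eps)k}$. The continuous part of this martingale is $\int(\nabla f-\nabla\tilde f)\cdot\d X^c$. This proves \eqref{eq:q2} for smooth functions, the case $\sup|f-\tilde f|>1$ being trivial.

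\medskip
\emph{Step 2: the jumps.}
This step is void if $X$ is continuous. We have $0\le J^f_s\le1$, and we claim that for every $\eps>0$
\begin{equation}\label{eq:count}
\E\,\#\{s\le T:J^f_s>\eta\}\le C\eta^{-1-\eps},\qquad\eta\in(0,1].
\end{equation}
Write
\[
\mathsf DF(s)=F(s,X_{s-}+\Delta X_s)+F(s,X_{s-}-\Delta X_s)-2F(s,X_{s-}).
\]
The three points involved lie in $B_{1/2}$. Convexity gives $J^f_s\le\mathsf Df(s)$. Take $F^\pm$ from \eqref{eq:smoothapprox} with $\delta=\eta/8$. Since $\mathsf DF^-\ge0$, the inequality $J^f_s>\eta$ implies $\mathsf DF^+(s)>\eta/2$.

Let $S=C\eta^{-\eps}\ge1$ bound $|F^+|+|\nabla F^+|$. The function
\[
\bar F(t,x)=\max\Big\{2|x|-3,\ \inf_{z\in B_{3/4}}\big(F^+(t,z)/S+|x-z|\big)\Big\}
\]
equals $F^+/S$ on $B_{3/4}$. It is non-decreasing and Lipschitz in $t$, and $\bar F(t,\cdot)\in\cF$.

Let $\varphi(t,\cdot)$ be its regularisation \eqref{eq:soft} at height $\theta=c(\eta/S)^{1+\eps}$, with $c$ small. This function is convex in $x$ and non-decreasing in $t$. Both $\varphi$ and $\nabla\varphi$ are continuous and bounded by $C$ on $[0,T]\times B$. Mollifying in $t$, we obtain $\E\sum_sJ^\varphi_s\le C$ from \eqref{eq:incr} and Fatou's lemma.

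Suppose that $J^f_s>\eta$. Apply Lemma \ref{lem:soft} at $x_0=X_{s-}$, and write $\Delta X_s=Qv$. By part (a),
\[
\theta\big(\psi(v)+\psi(-v)\big)=\mathsf D\varphi(s)\ge\frac{\eta}{2S}-C\theta\log(1/\theta).
\]
By part (c) and the choice of $\theta$, this forces $|v|>1$. Convexity then gives
\[
J^\varphi_s=\theta\psi(v)\ge\theta\psi(v/|v|)\ge c\theta .
\]
So the expected number of such times is at most $C/\theta\le C\eta^{-(1+\eps)^2}$. As $\eps$ is arbitrary, \eqref{eq:count} follows.

Let $Z_j$ be the compensated sum of those $J^f_s$ that lie in $(2^{-j-1},2^{-j}]$, for $j\ge0$. By \eqref{eq:count},
\[
\E\|Z_j\|_1\le C2^{\eps j},\qquad\E[Z_j]_T\le C2^{-(1-\eps)j}.
\]
Since $f$ is smooth, $Z^f=\sum_jZ_j$ with convergence in expected variation. Doob's inequality and \eqref{eq:interp} give $\E\|Z^f\|_p\le C$. Together with \eqref{eq:split} and \eqref{eq:Gamma}, this yields
\begin{equation}\label{eq:smoothbound}
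\E\|A^f\|_p\le C,
\end{equation}
with a constant that does not depend on $f$.

\subsection{Passage to the limit}
Let $\chi$ be a smooth radial probability density supported in $B$, and let $\chi_0$ be a smooth probability density supported in $(0,1)$. For $r,h\in(0,1)$ put
\[
U^r(t,x)=\int U(t,x-rz)\chi(z)\d z,\qquad U^{r,h}(t,x)=\int U^r(t+hs,x)\chi_0(s)\d s .
\]
The functions $U^{r,h}$ are smooth, and \eqref{eq:smoothbound} applies to them.

As $h\to0$, right-continuity gives $U^{r,h}\to U^r$ and $\nabla U^{r,h}\to\nabla U^r$ pointwise. As $r\to0$, we have $U^r\to U$ and
\[
\nabla U^r(t,x)=\int\frac{U(t,x-rz)-U(t,x)}{r}\,\nabla\chi(z)\,\d z\longrightarrow\int U'(t,x;-z)\,\nabla\chi(z)\,\d z .
\]
In polar coordinates, the limit is seen to equal $\nabla U(t,x)$.

All these gradients are bounded by one on $[0,T]\times B$. By dominated convergence for stochastic integrals, $A^{U^{r,h}}_t\to A^U_t$ in probability for each $t$, as first $h\to0$ and then $r\to0$. Fatou's lemma transfers \eqref{eq:smoothbound} to the $p$-variation of $A^U$ over any fixed finite set of times. Since $A^U$ is c\`adl\`ag, monotone convergence gives \eqref{eq:q1}. The same limits give \eqref{eq:q2}.

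This proves Theorem \ref{thm:quant}. Taking $p\downarrow1$ and $T\uparrow\infty$ along sequences, it also proves the first assertion of Theorem \ref{thm:main}.

Finally, let $U$ be continuous. Choose $U^n=U^{1/n,h_n}$, with $h_n\to0$ so small that $|\nabla U^n-\nabla U^{1/n}|\le1/n$ on $[0,n]\times B_n$. Then $U^n\to U$ locally uniformly and $\nabla U^n\to\nabla U$ pointwise. Hence $A^{U^n}\to A^U$ uniformly on $[0,T]$, in probability. For $1<q<p$,
\[
\|A^{U^n}-A^U\|_p\le\|A^{U^n}-A^U\|_q^{q/p}\,\big(2\sup|A^{U^n}-A^U|\big)^{1-q/p}.
\]
The first factor is bounded in probability by \eqref{eq:q1} and \eqref{eq:smoothbound}. This completes the proof. \hfill$\square$

\appendix
\section{Two lemmas on convex functions}

Let $\cF$ be the set of convex functions $f$ on $\R^d$ with $2|x|-3\le f(x)\le2|x|+1$. Their conjugates satisfy $-1\le f^*\le3$ on $\overline B_2$ and are infinite elsewhere. For $\theta>0$ define
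\begin{equation}\label{eq:soft}
\varphi_f(x)=\theta\log\int_{B_2}\exp\Big(\frac{x\cdot y-f^*(y)}{\theta}\Big)\d y .
\end{equation}
This function is smooth, strictly convex and $2$-Lipschitz. The map $f\mapsto\varphi_f$ preserves order and does not increase uniform distances.

The local geometry of such logarithmic Laplace transforms is familiar from the entropic barrier of Bubeck and Eldan \cite{BE}. We need only one outside fact, a consequence of Borell's lemma \cite{Borell}. There is a universal $c_*>0$ such that $\E\,\e^{c_*|\zeta|}\le2$ for every real log-concave random variable $\zeta$ with mean zero and variance one. Recall also that linear images of log-concave random vectors are log-concave.

\begin{lemma}\label{lem:soft}
There is $\theta_0=\theta_0(d)\in(0,1/\e)$ such that the following holds for $\theta\le\theta_0$ and $f\in\cF$.
\begin{itemize}
\item[(a)] $|\varphi_f(x)-f(x)|\le C\theta(\log(1/\theta)+|x|)$ for all $x$, and $|\varphi_f-f|\le1$ on $B$.
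\end{itemize}
For $x_0\in B$ there is an invertible matrix $Q$ with the properties below. Here $\ell_0$ is the tangent plane of $\varphi_f$ at $x_0$, the function $\tilde f\in\cF$ is arbitrary subject to $\tilde f\le f$, and
\[
\psi(v)=\frac{(\varphi_f-\ell_0)(x_0+Qv)}\theta,\qquad\tilde\psi(v)=\frac{(\varphi_{\tilde f}-\ell_0)(x_0+Qv)}\theta,\qquad\beta=-\tilde\psi(0).
\]
\begin{itemize}
\item[(b)] $c\theta|v|\le|Qv|\le C|v|$ for all $v$.
\item[(c)] $c|v|^2\le\psi(v)\le C|v|^2$ for $|v|\le2$.
\item[(d)] If $\beta\le1/8$, then $c\beta^2\le\psi(v)-\tilde\psi(v)\le C\sqrt\beta$ for $|v|\le2$.
\item[(e)] If $0<\delta\le\theta$ and $f(x_0)-\tilde f(x_0)\ge\delta$, then $\beta\ge c(\delta/\theta)^{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound follows from $x\cdot y-f^*(y)\le f(x)$. For the lower bound, let $y_0$ be a subgradient of $f$ at $x$. By concavity, $x\cdot y-f^*(y)\ge f(x)-4\theta(1+|x|)$ on the set $(1-\theta)y_0+\theta B_2$, which has volume $c\theta^d$.

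For the remaining parts, let $Y$ have density on $B_2$ proportional to $\exp((x_0\cdot y-f^*(y))/\theta)$. It is log-concave, and $\E Y=\nabla\ell_0$. Choose $Q$ so that $\xi=Q^\top(Y-\E Y)/\theta$ has covariance $(c_*/8)^2$ times the identity. Then $\E\,\e^{8|z\cdot\xi|}\le2$ for unit vectors $z$. Moreover,
\[
\e^{\psi(v)}=\E\,\e^{v\cdot\xi},\qquad\e^{\tilde\psi(v)}=\E\big[w\,\e^{v\cdot\xi}\big],\qquad\text{where }w=\e^{(f^*-\tilde f^*)(Y)/\theta}\in(0,1].
\]

(c) We use $\frac12s^2\e^{-|s|}\le\e^s-1-s\le\frac12s^2\e^{|s|}$. For a unit vector $z$ we have $\E[(z\cdot\xi)^2\e^{2|z\cdot\xi|}]\le C$. The Cauchy--Schwarz inequality then gives $\E[(z\cdot\xi)^2\e^{-2|z\cdot\xi|}]\ge c$. Hence $1+c|v|^2\le\e^{\psi(v)}\le1+C|v|^2$ for $|v|\le2$.

(b) Since $|Y|\le2$, we have $c\theta^2|v|^2=\operatorname{Var}(Qv\cdot Y)\le4|Qv|^2$. For $|v|=1$, parts (a) and (c) give $\varphi_f(x_0+Qv)+\varphi_f(x_0-Qv)\le C$. If $\theta_0$ is small, (a) also gives $\varphi_f(x)\ge|x|-C$. So $|Qv|\le C$.

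(d) Put $D(v)=\e^{\psi(v)}-\e^{\tilde\psi(v)}=\E[(1-w)\e^{v\cdot\xi}]$, so that $D(0)=1-\e^{-\beta}$. For $|v|\le2$, the Cauchy--Schwarz inequality gives
\[
D(v)\le\sqrt{2\beta}\le\tfrac12,\qquad D(0)^2\le D(v)D(-v)\le D(v).
\]
Since $1\le\e^{\psi(v)}\le2$, the difference $\psi-\tilde\psi=-\log(1-D\e^{-\psi})$ lies between $D/2$ and $2D$.

(e) The function $a(y)=f(x_0)+f^*(y)-x_0\cdot y$ is convex with minimum zero, and $Y$ has density proportional to $\e^{-a/\theta}$. Let $m(s)$ be the volume of $\{a\le s\}$. Contracting towards a minimiser shows that $m(s)\le(2s/\delta)^dm(\delta/2)$ for $s\ge\delta/2$. Therefore
\[
\int\e^{-a/\theta}\d y=\int_0^\infty\e^{-s}m(s\theta)\,\d s\le C(\theta/\delta)^d\,m(\delta/2),
\]
and so $\P(a(Y)\le\delta/2)\ge c(\delta/\theta)^d$.

We also have $\tilde f^*(y)\ge x_0\cdot y-\tilde f(x_0)\ge f^*(y)-a(y)+\delta$. Thus $1-w\ge c\delta/\theta$ on the event $\{a(Y)\le\delta/2\}$. We conclude by using $\beta\ge\E(1-w)$.
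\end{proof}

The second lemma is a discrete form of the construction behind the parabolic Aleksandrov estimate \cite{Kry76,Tso}.

\begin{lemma}\label{lem:abp}
Let $\nu_0,\dots,\nu_{n-1}$ be finitely supported non-negative measures on $B_R$, of combined mass at most $m$. There are convex functions $h_0\le\dots\le h_n=0$ on $B_R$, with $h_0\ge-C(mR^d)^{1/(d+1)}$, that have the following property. If $i<j$, $Q$ is invertible and $x_0+Q\overline B_2\subset B_R$, then
\[
\sum_{k=i}^{j-1}\nu_k(x_0+Q\overline B)\le\frac{C\omega^{d+1}}{|\det Q|},\qquad\omega=\max_{|v|\le2}\frac{h_j(x_0+Qv)+h_j(x_0-Qv)}2-h_i(x_0).
\]
\end{lemma}

\begin{proof}
Identify an affine function with its slope and intercept, and use Lebesgue measure on $\R^{d+1}$. Start from the set $\cA_n$ of affine functions that are non-positive on $B_R$. Process the atoms one at a time: first those of $\nu_{n-1}$, then those of $\nu_{n-2}$, and so on.

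At an atom $z$, remove from the current set all $\ell$ with $\ell(z)>s$, choosing $s$ so that the measure removed equals the mass of the atom. This is possible because the measure removed is a finite continuous function of $s$. It vanishes at $s=0$. It tends to infinity as $s\to-\infty$, since the current set contains a translate of $\cA_n$.

Let $\cA_k$ be the set left after processing $\nu_k$, and put $h_k=\sup_{\ell\in\cA_k}\ell$. These functions are convex and increase with $k$, and $h_n=0$.

Suppose that $h_0(x)=-a<0$. Then all functions $z\mapsto y\cdot(z-x)+s$ with $|y|<a/(4R)$ and $-a<s<-a/2$ belong to $\cA_n$ and have been removed. Hence $ca^{d+1}R^{-d}\le m$.

For the local estimate, let $\ell_0$ be a tangent plane of $h_i$ at $x_0$. Since $h_j\ge\ell_0$, we have $h_j-\ell_0\le2\omega$ on $x_0+Q\overline B_2$. Let $\ell$ be removed at an atom $z\in x_0+Q\overline B$ of $\nu_k$, where $i\le k<j$. Then $\ell\le h_j$, and $\ell(z)\ge h_i(z)\ge\ell_0(z)$.

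So the affine function $v\mapsto(\ell-\ell_0)(x_0+Qv)$ is at most $2\omega$ on $\overline B_2$ and is non-negative somewhere in $\overline B$. Its slope and intercept are therefore bounded by $2\omega$. The set of such $\ell$ has measure at most $C\omega^{d+1}/|\det Q|$. The sets removed at different atoms are disjoint, and the estimate follows.
\end{proof}

\end{document}
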